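\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\eR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\cv}{\mathrm{cv}_g}
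\newcommand{\an}{\mathrm{an}}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hdim}{Hdim}

\newcommand*{\nsection}[1]{\section*{#1}\addcontentsline{toc}{section}{#1}}

\title{A uniform formula for the Hausdorff dimension\\ of Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dang and Mehmeti proved that the Hausdorff dimension $d$ of the limit set is continuous on the moduli space of Schottky groups over $\Z$. We show that $1/d$ is within $2\eps$ of a function computed from multipliers of primitive elements and entropies of finite metric graphs. Here $\eps\in[0,1]$ is the exponent of the absolute value, and it vanishes at non-Archimedean points. The estimate holds in every rank and at every point of the representation space, and the constant $2$ is optimal. It gives a modulus of continuity for $d$, and an asymptotic formula along every sequence of complex Schottky groups whose dimension tends to $0$.

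The main step is an approximation theorem. If a finitely generated free group acts on a $\CAT(-1)$ space with critical exponent $\delta<1/2$, then all its translation lengths agree, up to a factor $1-2\delta$, with those of a free action on a tree. This factor is optimal for every $\delta$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\nsection{Introduction}

Schottky groups are free groups of Möbius transformations which uniformize compact Riemann surfaces over $\C$, and Mumford curves over non-Archimedean fields (\cite{GvdP}). Poineau and Turchetti \cite{PT} gathered those of rank $g$ into a single Berkovich space $\eS_g$ over $\Z$, and more generally into a space $\eS_{g,A}$ over a Banach ring $A$. Each point $x$ determines a Schottky group over the complete valued field $\Hr(x)$, with limit set $\La_x$. Dang and Mehmeti proved that $x\mapsto\Hdim\La_x$ is continuous (\cite[Theorem~1]{DM}). They deduced that along a meromorphic family of complex Schottky groups which remains Schottky over $\C((z))$, the dimension is asymptotic to a multiple of $1/\log|z|^{-1}$. This extends a computation of McMullen \cite{McM}.

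These results have since been developed in several directions. Courtois and Guilloux \cite{CG} treated diverging sequences in real hyperbolic spaces of any dimension whose limiting action on a tree is Schottky; see also the earlier continuity theorem of Cavallucci \cite{Cav}. Lejtreger and Lema \cite{LL} treated strongly separated sequences of Anosov representations. Li, Matheus, Pan and Tao \cite{LMPT} obtained an error term $O(|z|^{1-\eta})$, for every $\eta>0$, along each of the families of \cite{DM}. In all these works the rank is fixed, as is a limiting action or a separation constant.

Our goal is to replace continuity by an estimate which holds at every point, with a universal constant, and to find the best such constant.

\medskip

Let $F$ be the free group of rank $g\geqslant2$. Let $Z$ be either $\eS_{g,A}$, or the space $\eR_{g,A}\subseteq\Af_A^{4g,\an}$ of \emph{all} $g$-tuples of invertible $2\times2$ matrices. A point $x\in Z$ gives a morphism $F\to\PGL_2(\Hr(x))$. We write $d(x)\in(0,+\infty]$ for the critical exponent of its Poincaré series, summed over $F$. When the morphism is an isomorphism onto a Schottky group, we call $x$ a \emph{Schottky point}, and then $d(x)=\Hdim\La_x$. Set
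\[
\eps(x):=\log_2\max(1,|2|_x),\qquad \ell_x(\g):=-\log|y_\g|_x\quad(\g\in F),
\]
where the \emph{multiplier} $y_\g$ is the ratio of the eigenvalues of $\g$, ordered so that $|y_\g|_x\leqslant1$. Thus $\eps(x)=0$ if $x$ is non-Archimedean, and otherwise the absolute value of $\Hr(x)$ is $|\cdot|_\infty^{\eps(x)}$.

Let $\cv$ be Outer space, the set of minimal metric simplicial trees with a free action of $F$. For $T\in\cv$, let $\ell_T$ be its length function and $h(T)$ the entropy of the finite graph $T/F$. Let $\cC(T)$ be the finite set of \emph{candidates}, \emph{i.e.} of embedded circles, figure eights and barbells in $T/F$. We define
\[
\Theta(x):=\inf_{T\in\cv}\ \max_{\g\in\cC(T)}\ \frac{\ell_x(\g)}{h(T)\,\ell_T(\g)} .
\]
In other words, $1/\Theta(x)$ is the supremum of the entropies of the marked graphs whose candidates are at least as long as they are at $x$. The formula is the same over all fields, and it involves only the absolute values of the multipliers of primitive elements. Our main result is the following.

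\begin{thmintro}[Theorems \ref{thm_formula} and \ref{thm_optimal}]\label{intro_main}
For every Banach ring $A$, every $g\geqslant2$ and every $x\in Z$,
\[
\left|\frac1{d(x)}-\Theta(x)\right|\leqslant 2\,\eps(x).
\]
For every $g\geqslant 2$, the constant $2$ is optimal on $\eS_g$.
\end{thmintro}

We obtain from it a quantitative form of the theorem of Dang and Mehmeti, together with an extension beyond the Schottky locus.

\begin{thmintro}[Theorems \ref{thm_continuity} and \ref{thm_modulus}]\label{intro_cont}
\begin{enumerate}
\item[(i)] The function $d:Z\to(0,+\infty]$ is continuous at every point which is Schottky or non-Archimedean. The function $\min(d,\frac1{2\eps})$ is continuous on all of $Z$.
\item[(ii)] Let $x$ be a non-Archimedean Schottky point. Let $\lambda_-(y)$ and $\lambda_+(y)$ be the least and the largest value of $\ell_y/\ell_x$ on the finitely many loops which cross each edge of the skeleton of the Mumford curve of $x$ at most twice. Then for $y$ near $x$,
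\[
\frac{\lambda_-(y)}{d(x)}-2\eps(y)\leqslant\frac1{d(y)}\leqslant\frac{\lambda_+(y)}{d(x)}+2\eps(y).
\]
\end{enumerate}
\end{thmintro}

The level $\frac1{2\eps}$ in (i) is optimal as well (Example \ref{ex_truncation}). Over $\C$, Theorem \ref{intro_main} shows that the dimension tends to $0$ along a sequence of Schottky groups exactly when $\Theta\to+\infty$, and that it is then $\Theta^{-1}+O(\Theta^{-2})$ with an absolute implied constant. No limiting action is needed, and the ranks may be unbounded. Along a fixed family satisfying the hypotheses of \cite{DM}, the expansion of \cite{LMPT} remains more precise.

\medskip

Theorem \ref{intro_main} comes from a statement about the whole length spectrum. It can be viewed as an equivariant version of Gromov's approximation of finite sets by trees (\cite[\S~6.1]{Gro}), in which the critical exponent replaces the logarithm of the number of points.

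\begin{thmintro}[Theorems \ref{thm_tree} and \ref{thm_optimal}]\label{intro_tree}
Let $F$ act by isometries on a complete $\CAT(-1)$ space $X$, with length function $\ell_X$ and critical exponent $\delta<1/2$. There exists $T\in\cv$ with $h(T)\leqslant\delta$ such that for all $\g\in F$,
\[
(1-2\delta)\,\ell_T(\g)\leqslant\bigl(1-2h(T)\bigr)\,\ell_T(\g)\leqslant\ell_X(\g)\leqslant\ell_T(\g).
\]
For every $g\geqslant2$, the factor $1-2\delta$ cannot be replaced by a continuous function of $\delta$ which is larger at some point of $(0,1/2)$, even for Fuchsian groups.
\end{thmintro}

The qualitative structure of groups of small exponent is known. By work of Liu and Wang \cite{LW} and of Hou \cite{Hou1}, a finitely generated torsion-free discrete group of exponent less than $1$ acting on a proper $\CAT(-1)$ space is free and geometrically finite. We do not use this. Bounding a critical exponent from \emph{below} by the entropy of a graph is also a known device, used by Balacheff and Merlin \cite{BM} for the $\log(2k-1)$ theorem. Theorem \ref{intro_tree} provides a converse.

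Let us describe the proof. A natural choice for $T/F$ would be a shortest graph carrying the fundamental group of the quotient. Such graphs were introduced by White \cite{Whi}, and Hou \cite{Hou2} applied them to groups of small dimension, with constants depending on the rank. We use weighted graphs instead, and we optimize the weights too, by minimizing the weighted length minus an entropy of the weights. At a trivalent vertex the three weights are the sides of a Euclidean triangle. As in Gilbert's weighted Steiner problem \cite{Gil}, moving the vertex shows that the angles of this triangle bound from below the angles between the edges. The entropy is chosen so that varying a weight gives exactly the inequality needed to carry these bounds along an edge, however short, by hyperbolic trigonometry. This is why the rank does not appear in the estimates.

\subsection*{Structure of the manuscript}

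Section \ref{sect_actions} contains standard facts on actions of free groups and the definition of $\Theta$.

Section \ref{sect_trees} is the core of the paper. Its main result is the approximation theorem, Theorem \ref{thm_tree}.

In Section \ref{sect_berk} we apply it over Berkovich spaces, and prove Theorems \ref{thm_formula}, \ref{thm_continuity} and \ref{thm_modulus}.

Section \ref{sect_degen} deals with degenerations over $\C$, and gives the examples showing that the constants are optimal.

\section{Free groups acting on \texorpdfstring{$\CAT(-1)$}{CAT(-1)} spaces}\label{sect_actions}

Throughout, $F$ is a free group of rank $g\geqslant2$ with a fixed basis. We write $l(\g)$ for the word length of $\g$, and $F^c$ for the set of cyclically reduced words. We refer to \cite{BH} for $\CAT(-1)$ geometry.

\subsection{Length functions and critical exponents}

By an \emph{action} $X$ we mean an isometric action of $F$ on a complete $\CAT(-1)$ space $(X,\rho)$ with a base point $o$. It need not be faithful or discrete, and $X$ need not be locally compact. Set
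\[
|\g|_X:=\rho(o,\g o),\qquad \ell_X(\g):=\lim_{n\to\infty}\frac{|\g^n|_X}{n},\qquad
\delta(X):=\inf\Bigl\{s>0:\sum_{\g\in F}e^{-s|\g|_X}<+\infty\Bigr\}.
\]
The function $\ell_X$ is invariant under conjugation and inversion, and $\ell_X(\g)\leqslant|\g|_X$. Neither $\ell_X$ nor $\delta(X)$ depends on $o$. We allow $\delta(X)=+\infty$, with $1/\infty=0$.

\begin{rem}\label{rem_semigroup}
If $W\subseteq F$ freely generates a semigroup and $\sum_{w\in W}e^{-s|w|_X}\geqslant1$, then $\delta(X)\geqslant s$. Indeed, for each $n$, the products of $n$ elements of $W$ contribute at least $1$ to the Poincaré series. In particular, $\delta(X)>0$.
\end{rem}

\begin{defi}
An action $X$ is \emph{undistorted} if there exists $c>0$ such that $\ell_X\geqslant c\,l$ on $F^c$. Two actions $X,X'$ are \emph{$N$-close} if $\bigl||\g|_X-|\g|_{X'}\bigr|\leqslant2$ whenever $l(\g)\leqslant N$.
\end{defi}

\begin{lem}\label{lem_undistorted}
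Let $X$ be an undistorted action.
\begin{enumerate}
\item[(i)] The orbit map is a quasi-isometric embedding, and there exists $K\geqslant0$ such that $|uv|_X\geqslant|u|_X+|v|_X-K$ whenever the product $uv$ is reduced.
\item[(ii)] If $\ell_{X'}\geqslant\lambda\ell_X$ with $\lambda>0$, then $X'$ is undistorted and $\delta(X')\leqslant\delta(X)/\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For each reduced word $w$, choose a letter $a$ such that $wa$ is cyclically reduced. If $C$ is the largest displacement of a letter, then $|w|_X\geqslant\ell_X(wa)-C\geqslant c\,l(w)-C$. Hence the orbit map is a quasi-isometric embedding. By the stability of quasi-geodesics (\cite[III.H.1.7]{BH}), $uo$ is at bounded distance from $[o,uvo]$ when $uv$ is reduced. This proves (i).

Applying (i) to powers gives $|\g|_X-K\leqslant\ell_X(\g)$ on $F^c$. As $w\mapsto wa$ is injective, it follows that $\delta(X)$ is the abscissa of convergence of $\sum_{\g\in F^c}e^{-s\ell_X(\g)}$. In (ii), $X'$ is clearly undistorted, so the same description holds for $\delta(X')$, and the inequality follows.
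\end{proof}

The next lemma is a form of the usual local-to-global principle for quasi-geodesics.

\begin{lem}\label{lem_stability}
Let $X$ be undistorted and $\eta>0$. There exists $N$ such that every action $X'$ which is $N$-close to $X$ satisfies $(1-\eta)\ell_X\leqslant\ell_{X'}\leqslant(1+\eta)\ell_X$.
\end{lem}

\begin{proof}
There is a universal $\kappa$ such that Gromov products in $\CAT(-1)$ spaces satisfy $(x|z)_w\geqslant\min((x|y)_w,(y|z)_w)-\kappa$. Set $K':=K/2+3$. Take $n$ so large that $|w|_X>2K'+2\kappa+2$ whenever $l(w)=n$, and set $N:=2n$.

Let $\g\in F^c$ have length $m\geqslant 1$. Cut $\g^{nj}$ into blocks $w_1,\dots,w_{mj}$ of length $n$, and set $z_i:=w_1\cdots w_io'$, where $o'$ is the base point of $X'$. Then $\rho(z_{i-1},z_i)>2K'+2\kappa$ and $(z_{i-1}|z_{i+1})_{z_i}\leqslant K'$. We claim that $(z_0|z_{i+1})_{z_i}\leqslant K'+\kappa$. This is clear for $i=1$. If it holds for $i-1$, then
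\[
(z_{i-1}|z_0)_{z_i}=\rho(z_{i-1},z_i)-(z_0|z_i)_{z_{i-1}}>K'+\kappa,
\]
and the claim for $i$ follows from $K'\geqslant\min((z_{i-1}|z_0)_{z_i},(z_0|z_{i+1})_{z_i})-\kappa$.

Summing over $i$ gives $0\leqslant\sum_i|w_i|_{X'}-|\g^{nj}|_{X'}\leqslant2mj(K'+\kappa)$. The same holds for $X$. Dividing by $nj$ and letting $j\to\infty$, we get $|\ell_{X'}(\g)-\ell_X(\g)|\leqslant2m(1+K'+\kappa)/n$. Since $m\leqslant\ell_X(\g)/c$, it suffices to take $n$ large.
\end{proof}

\subsection{Outer space}

An \emph{$F$-tree} is a simplicial tree, all of whose vertices have valence at least $3$, with a free action of $F$ whose quotient is a finite graph. The (unprojectivized) \emph{Outer space} $\cv$ of Culler and Vogtmann \cite{CV} is the set of $F$-trees with invariant positive edge lengths, up to equivariant isometry. Each $T\in\cv$ is an undistorted action, and its \emph{entropy} is $h(T):=\delta(T)<+\infty$.

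A \emph{candidate} of $T$ is a conjugacy class represented in $T/F$ by an embedded circle, an embedded figure eight, or a barbell. A barbell consists of two disjoint embedded circles, run through once, and an embedded arc joining them, run through twice. The set $\cC(T)$ of candidates is finite. A candidate crosses each edge at most twice. It crosses some edge exactly once, so it is primitive, \emph{i.e.} part of a basis of $F$.

We say that $T_n\to T$ if $\ell_{T_n}/\ell_T\to1$ uniformly on $F\setminus\{1\}$. By Lemma \ref{lem_undistorted}, $h$ is continuous for this topology. We use the following results of Francaviglia and Martino, the first of which they attribute to T.~White.

\begin{thm}[{\cite[Proposition 3.15 and \S~4]{FM}}]\label{thm_FM}
Let $T\in\cv$.
\begin{enumerate}
\item[(i)] If $T'\in\cv$ satisfies $\ell_{T'}\leqslant\lambda\ell_T$ on $\cC(T)$, then $\ell_{T'}\leqslant\lambda\ell_T$ on $F$.
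\item[(ii)] For $C\geqslant1$, the set $\{T'\in\cv: C^{-1}\ell_T\leqslant\ell_{T'}\leqslant C\ell_T\}$ is compact.
\item[(iii)] The topology above is the usual one. In particular, for $T'$ near $T$, the $F$-tree underlying $T$ is obtained from $T'$ by collapsing the lifts of a (possibly empty) forest of $T'/F$.
\end{enumerate}
\end{thm}

\subsection{The function \texorpdfstring{$\Theta$}{Theta} and carriers}

\begin{defi}
For an action $X$, set
\[
\Theta(X):=\inf_{T\in\cv}\ \max_{\g\in\cC(T)}\ \frac{\ell_X(\g)}{h(T)\,\ell_T(\g)}.
\]
A \emph{carrier} of $X$ is a tree $T\in\cv$ admitting an equivariant $1$-Lipschitz map to $X$. We write $h^*(X)\in(0,+\infty]$ for the supremum of the entropies of the carriers of $X$.
\end{defi}

To construct a carrier, it suffices to map the vertices of an $F$-tree equivariantly to $X$, and to give each edge a positive length at least equal to the distance between the images of its endpoints. Note also that if $\ell_{X'}\leqslant\lambda\ell_X$ on primitive elements, then $\Theta(X')\leqslant\lambda\Theta(X)$.

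\begin{lem}\label{lem_carrier}
\begin{enumerate}
\item[(i)] For $T\in\cv$, one has $\Theta(T)=1/h(T)$.
\item[(ii)] For any action $X$, both $1/\delta(X)$ and $\Theta(X)$ are at most $1/h^*(X)$.
\item[(iii)] If $0<s<h^*(X)$, there exists $N$ such that $\delta(X')\geqslant s$ for every $X'$ which is $N$-close to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Testing the infimum on $T$ gives $\Theta(T)\leqslant1/h(T)$. Let $T'\in\cv$, and let $\lambda$ be the maximum of $\ell_T/\ell_{T'}$ on $\cC(T')$. Then $\ell_T\leqslant\lambda\ell_{T'}$ by Theorem \ref{thm_FM}~(i), so $\lambda/h(T')\geqslant1/h(T)$ by Lemma \ref{lem_undistorted}.

(ii) A carrier $T$ satisfies $|\g|_X\leqslant|\g|_T+C$ for some constant $C$. Hence $\delta(X)\geqslant h(T)$ and $\ell_X\leqslant\ell_T$, and the latter gives $\Theta(X)\leqslant1/h(T)$.

(iii) Let $T$ be a carrier with $h(T)>s$. The sums $\sum_{l(w)=n}e^{-s|w|_T}$ are unbounded in $n$: otherwise, $T$ being undistorted, its Poincaré series would converge at every $s'>s$. The corresponding sums for $X$ are therefore unbounded. They remain so if we keep only the words with suitable fixed first and last letters, and append a fixed letter making these words cyclically reduced. We thus find a set $W$ of words of a common length $N$, all of whose concatenations are reduced, with $\sum_{w\in W}e^{-s(|w|_X+2)}\geqslant1$. Remark \ref{rem_semigroup} applies to $W$ and $X'$.
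\end{proof}

\section{Approximation by trees}\label{sect_trees}

This section is devoted to the following result. Since $h^*(X)\leqslant\delta(X)$, it applies whenever $\delta(X)<1/2$.

\begin{thm}\label{thm_tree}
Let $X$ be an action with $h^*(X)<1/2$. There exists $T\in\cv$ such that $h(T)\leqslant h^*(X)$ and
\[
\bigl(1-2h(T)\bigr)\,\ell_T\leqslant\ell_X\leqslant\ell_T .
\]
In particular, $X$ is undistorted.
\end{thm}

We first give a criterion for such inequalities in terms of angles. We then show that it is met by the solutions of a minimization problem.

For an $F$-tree $T$, we write $\bar e$ for the reverse of an oriented edge $e$, and $E_v$ for the set of oriented edges issuing from a vertex $v$. Given an equivariant map $f$ from the vertices of $T$ to $X$, the \emph{length} $L_e$ is the distance between the images of the endpoints of $e$. If $e,e'\in E_v$ have positive lengths, $\angle(e,e')$ is the Alexandrov angle at $f(v)$ between the corresponding segments.

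\subsection{An angle criterion}

\begin{prop}\label{prop_angles}
Let $T$ and $f$ be as above, with $L_e>0$ for all $e$, and give $T$ these edge lengths. Let $k\in[0,1]$. Assume that there is an $F$-invariant family of numbers $\beta_e\in(0,\pi)$, indexed by the oriented edges, such that:
\begin{enumerate}
\item[(a)] $\sum_{e\in E_v}\beta_e=\pi$ for every vertex $v$;
\item[(b)] $\angle(e,e')\geqslant\beta_e+\beta_{e'}$ for every $v$ and all distinct $e,e'\in E_v$;
\item[(c)] $\tan(\beta_e/2)\tan(\beta_{\bar e}/2)\geqslant\exp(-kL_e)$ for every $e$.
\end{enumerate}
Then $(1-k)\ell_T\leqslant\ell_X\leqslant\ell_T$.
\end{prop}

\begin{proof}
The upper bound holds because $T$ is a carrier. Let $\g\neq1$, and let $e_1,e_2,\dots$ be consecutive edges of its axis, with $e_{i+n}=\g e_i$. Let $z_{i-1},z_i$ be the images of the endpoints of $e_i$. Write
\[
L_i:=L_{e_i},\qquad\beta_i:=\beta_{e_i},\qquad\beta_i':=\beta_{\bar e_i},\qquad r_i:=\rho(z_0,z_i).
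\]
We show by induction on $i\geqslant1$ that $r_i>0$ and that $B_i:=\angle_{z_i}(z_0,z_{i-1})\leqslant\beta_i'$. For $i=1$ we have $r_1=L_1$ and $B_1=0$.

Assume this holds for $i$. Set $\alpha:=\beta_i'+\beta_{i+1}$, which is less than $\pi$ by (a). By (b) and the triangle inequality for angles,
\begin{equation}\label{eq_A}
A_i:=\angle_{z_i}(z_0,z_{i+1})\geqslant\alpha-B_i\geqslant\beta_{i+1}>0 .
\end{equation}
In particular $r_{i+1}>0$. The comparison triangle of $(z_0,z_i,z_{i+1})$ in $\Hy^2$ has angles $A\geqslant A_i$ at $z_i$ and $B\geqslant B_{i+1}$ at $z_{i+1}$. Let $\sigma$ be its semi-perimeter and $L:=L_{i+1}$. The half-angle formulas, which also hold for degenerate triangles with positive sides, read
\[
\sin^2\frac A2=\frac{\sinh(\sigma-r_i)\sinh(\sigma-L)}{\sinh r_i\,\sinh L},\qquad
\cos^2\frac A2=\frac{\sinh\sigma\,\sinh(\sigma-r_{i+1})}{\sinh r_i\,\sinh L},
\]
and likewise for $B$, with $r_i$ and $r_{i+1}$ exchanged. As $A>0$, we have $\sigma>r_i$, so $B<\pi$. With $Q:=\sinh(\sigma-L)/\sinh\sigma\leqslant\exp(-L)$, these formulas give
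\begin{equation}\label{eq_trig}
\tan\frac B2=Q\cot\frac A2,\qquad \sinh r_i\,\sin^2\frac A2=Q\,\sinh r_{i+1}\,\cos^2\frac B2 .
\end{equation}
By the first identity, \eqref{eq_A}, (c) and $k\leqslant 1$,
\[
\tan(B_{i+1}/2)\leqslant\exp(-L)\cot(\beta_{i+1}/2)\leqslant\tan(\beta'_{i+1}/2).
\]
This completes the induction.

Using \eqref{eq_A} and $B_i\leqslant\beta_i'$ again, we get
\[
\frac{\sin(A_i/2)}{\cos(B_i/2)}\geqslant\sin\frac\alpha2-\cos\frac\alpha2\tan\frac{B_i}2\geqslant\sin\frac\alpha2-\cos\frac\alpha2\tan\frac{\beta_i'}2=\frac{\sin(\beta_{i+1}/2)}{\cos(\beta_i'/2)} .
\]
Set $V_i:=\sinh r_i\,\cos^2(B_i/2)$, so that $0<V_i\leqslant\exp(r_i)$. The second identity of \eqref{eq_trig} now yields
\[
V_{i+1}\geqslant\exp(L_{i+1})\sinh r_i\,\sin^2\frac{A_i}2\geqslant V_i\,\exp(L_{i+1})\,\frac{\sin^2(\beta_{i+1}/2)}{\cos^2(\beta_i'/2)} .
\]
The sequences $L_i,\beta_i,\beta_i'$ are $n$-periodic, and $r_{jn}/j\to\ell_X(\g)$. Hence
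\[
\ell_X(\g)\geqslant\sum_{i=1}^n\Bigl(L_i+2\log\sin\frac{\beta_i}2-2\log\cos\frac{\beta_i'}2\Bigr).
\]
Applied to $\g^{-1}$, the argument gives the same inequality with $\beta_i$ and $\beta_i'$ exchanged. Averaging the two and using (c),
\[
\ell_X(\g)\geqslant\sum_{i=1}^n\Bigl(L_i+\log\tan\frac{\beta_i}2+\log\tan\frac{\beta_i'}2\Bigr)\geqslant(1-k)\,\ell_T(\g).\qedhere
\]
\end{proof}

\subsection{Networks and their entropy}

Let $\varphi(t):=t\log t$, with $\varphi(0)=0$.

\begin{defi}
A \emph{network} in $X$ is a triple $\cN=(T,f,\tau)$, where $T$ is a trivalent $F$-tree, $f$ is an equivariant map from its vertices to $X$, and $\tau$ is an invariant family of \emph{weights} $\tau_e=\tau_{\bar e}\geqslant1$. We require the three weights at each vertex $v$ to satisfy the triangle inequalities:
\[
q_e:=p_v-\tau_e\geqslant0\quad\text{for }e\in E_v,\qquad\text{where }p_v:=\frac12\sum_{e\in E_v}\tau_e .
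\]
Edges of length zero are allowed. The \emph{weighted length} and the \emph{entropy} of $\cN$ are
\[
\cL(\cN):=\sum_e\tau_eL_e,\qquad \cE(\cN):=\sum_vS_v,\qquad\text{with }S_v:=\varphi(p_v)-\sum_{e\in E_v}\varphi(q_e).
\]
The first two sums run over the unoriented edges and the vertices of $T/F$, respectively.
\end{defi}

If $E_v=\{e_1,e_2,e_3\}$, we abbreviate $\tau_{e_i},q_{e_i}$ to $\tau_i,q_i$. Then $p_v=q_1+q_2+q_3$ and $\tau_1=q_2+q_3$.

\begin{lem}\label{lem_entropy}
Let $\cN=(T,f,\tau)$ be a network, and let $T'\in\cv$ be the tree $T$ with any invariant edge lengths $L_e'>0$. Then $\cE(\cN)\leqslant2h(T')\sum_e\tau_eL_e'$. Consequently, if $h^*(X)$ is finite, then $\cE(\cN)\leqslant2h^*(X)\cL(\cN)$.
\end{lem}

\begin{proof}
For oriented edges of $T/F$, write $e\to e'$ if $\bar e$ and $e'$ are distinct and issue from the same vertex. In that case set $m(e,e'):=q_{e''}$, where $e''$ is the third edge at this vertex. Then $\sum_{e'}m(e,e')=\tau_e$ and $\sum_em(e,e')=\tau_{e'}$. Omitting the terms with $m(e,e')=0$, set
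\[
H:=\sum_{e\to e'}m(e,e')\log\frac{\tau_e}{m(e,e')}=\sum_v\sum_{e\in E_v}\bigl(\varphi(\tau_e)-2\varphi(q_e)\bigr).
\]
The contribution of a vertex to $H-\cE(\cN)$ is
\[
\sum_{i<j}\varphi(q_i+q_j)-\sum_i\varphi(q_i)-\varphi(q_1+q_2+q_3)=\int_0^{q_1}\!\!\int_0^{q_2}\!\!\int_0^{q_3}\frac{dt_3\,dt_2\,dt_1}{(t_1+t_2+t_3)^2}\geqslant0,
\]
because $\varphi'''(t)=-t^{-2}$. So $\cE(\cN)\leqslant H$.

We bound $H$ as in the variational principle for Markov chains. Let $s>h(T')$. Let $w_e$ be the sum of $\exp(-s(L'_{e_1}+\dots+L'_{e_n}))$ over all paths $e\to e_1\to\dots\to e_n$ with $n\geqslant0$. It is finite, since these paths lift to paths with distinct endpoints in $T'$, which has finitely many orbits of vertices. We have $w_e=1+\sum_{e\to e'}\exp(-sL'_{e'})w_{e'}$. Thus the numbers $P(e,e'):=\exp(-sL'_{e'})w_{e'}/w_e$, for $e\to e'$, satisfy $\sum_{e'}P(e,e')\leqslant1$. From $\log t\leqslant t-1$ we get
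\[
\sum_{e\to e'}m(e,e')\log\frac{\tau_eP(e,e')}{m(e,e')}\leqslant0 .
\]
Therefore $H\leqslant-\sum m(e,e')\log P(e,e')$. In this sum the terms $\log w_e$ cancel, and what remains is $2s\sum_e\tau_eL'_e$, since each edge has two orientations. Letting $s\to h(T')$ proves the first assertion.

For the second, take $L_e'=L_e+\eta$, which makes $T'$ a carrier, and let $\eta\to0$.
\end{proof}

\subsection{Minimal networks}

\begin{prop}\label{prop_minimal}
Let $\psi:\R_{\geqslant0}\to\R$ be of class $C^1$, with $0<\psi'\leqslant k\leqslant1$. Assume that $\cN=(T,f,\tau)$ minimizes
\[
J:=\psi(\cL)-\cE
\]
among all networks in $X$, and that its edges of length zero form a forest in $T/F$. Let $\widehat T\in\cv$ be obtained by collapsing them, the other edges having lengths $L_e$. Then $(1-k)\ell_{\widehat T}\leqslant\ell_X\leqslant\ell_{\widehat T}$.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition \ref{prop_angles} for $\widehat T$ and the map induced by $f$.

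\smallskip
\emph{Step 1: definition of the angles.} Add $2t$ to all the weights, with $t>0$ small. Each $q_e$ increases by $t$, and each $p_v\geqslant3/2$ by $3t$. Each vanishing $q_e$ contributes $t\log t$ to the variation of $J$, and all other contributions are $O(t)$. By minimality, every $q_e$ is positive.

The weights at a vertex $v$ are thus the sides of a non-degenerate Euclidean triangle. For $e\in E_v$, let $\beta_e$ be the angle opposite to the side $\tau_e$, and set $\theta_e:=\log\cot(\beta_e/2)$. By the Euclidean half-angle formula,
\begin{equation}\label{eq_derivative}
\frac{\partial S_v}{\partial\tau_1}=\frac12\log\frac{p_v\,q_1}{q_2\,q_3}=\theta_{e_1}.
\end{equation}
As $S_v$ is homogeneous of degree $1$ in the weights, Euler's identity gives
\begin{equation}\label{eq_euler}
S_v=\sum_{e\in E_v}\tau_e\theta_e .
\end{equation}

\emph{Step 2: varying one weight.} We can vary the weight of one edge of $T/F$, subject only to $\tau_e\geqslant1$. By minimality and \eqref{eq_derivative},
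\[
\theta_e+\theta_{\bar e}\leqslant\psi'(\cL(\cN))\,L_e,\qquad\text{with equality if }\tau_e>1 .
\]
This gives (c). If $\tau_e=1$, then it is a shortest side of both triangles in which it occurs. So $\beta_e,\beta_{\bar e}\leqslant\pi/3$, the left-hand side is positive, and $L_e>0$. Hence equality holds for the edges of length zero:
\begin{equation}\label{eq_zero}
L_e=0\quad\Longrightarrow\quad\theta_e+\theta_{\bar e}=0,\quad\text{\emph{i.e.} }\beta_e+\beta_{\bar e}=\pi .
\end{equation}

A vertex of $\widehat T$ comes from a finite subtree $K$ of $T$, disjoint from its non-trivial translates. If $K$ has $n$ vertices, then it has $n-1$ edges, and $n+2$ oriented edges leave it. By \eqref{eq_zero}, the sum of the $\beta_e$ over the latter is $n\pi-(n-1)\pi=\pi$. This gives (a). By the law of sines and \eqref{eq_zero}, there is a constant $D$ such that $\tau_e=D\sin\beta_e$ for all $v\in K$ and $e\in E_v$. Moreover, by \eqref{eq_euler} and \eqref{eq_zero},
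\begin{equation}\label{eq_cluster}
\sum_{v\in K}S_v=\sum_{e\text{ leaving }K}\tau_e\theta_e .
\end{equation}

\emph{Step 3: bringing two edges together.} It remains to prove (b). Let $e_1,e_2$ be distinct edges leaving $K$. Replace $K$ by a tree $K'$ with $n$ vertices, to which the same $n+2$ edges are attached in such a way that all vertices are trivalent and $e_1,e_2$ issue from the same vertex $w$. Map $K'$ to the point $f(K)$. The edges leaving $K'$ keep their weights and angles. For an oriented edge $e$ of $K'$, let $\beta_e$ be the sum of the $\beta_{e'}$ over the edges $e'$ which leave $K'$ on the terminal side of $e$, and set $\tau_e:=D\sin\beta_e$. Do the same equivariantly for all translates of $K$.

For the new edges we have $\beta_e+\beta_{\bar e}=\pi$, so $\tau_e=\tau_{\bar e}$. Choose the orientation with $\beta_e\leqslant\pi/2$, and an edge $e'$ occurring in the sum defining $\beta_e$. Then $\tau_e\geqslant D\sin\beta_{e'}=\tau_{e'}\geqslant1$. At each vertex of $K'$ the three numbers $\beta_e$ are positive with sum $\pi$, so the weights are the sides of a triangle with these angles. We have thus defined a network. It has the same weighted length as $\cN$. It has the same entropy, since \eqref{eq_cluster} holds for $K'$ too. So it also minimizes $J$.

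\smallskip
\emph{Step 4: moving a vertex.} Let $e_3$ be the third edge at $w$, and write $\tau_i,\beta_i$ for the weight and angle of $e_i$. Let $y_3\in X$ be the image of $w$. For $i=1,2$, let $y_i$ be the point at distance $r$ from $y_3$ on the segment corresponding to $e_i$, where $0<r\leqslant\frac12\min(L_{e_1},L_{e_2})$. Set
\[
\Phi(z):=\sum_{i=1}^3\tau_i\,\rho(z,y_i).
\]
If we move the image of $w$ to $z$, equivariantly, then by the triangle inequality the variation of $\cL$ is at most $\Phi(z)-\Phi(y_3)$. The bound on $r$ ensures this also when both endpoints of an edge are in the orbit of $w$. The entropy does not change and $\psi$ is strictly increasing, so $y_3$ minimizes $\Phi$.

Suppose that $\angle(e_1,e_2)<\beta_1+\beta_2=\pi-\beta_3$. For $r$ small, the Euclidean comparison triangle $(\bar y_1,\bar y_2,\bar y_3)$ then has an angle less than $\pi-\beta_3$ at $\bar y_3$. Let $u_i$ be the unit vector from $\bar y_3$ toward $\bar y_i$, and $u:=\tau_1u_1+\tau_2u_2$. We have
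\[
|u|^2>\tau_1^2+\tau_2^2-2\tau_1\tau_2\cos\beta_3=\tau_3^2 .
\]
For small $t>0$ the point $\bar z_t:=\bar y_3+tu$ lies in the filled triangle, and the right derivative of $\sum_i\tau_i|\bar z_t-\bar y_i|$ at $t=0$ is $\tau_3|u|-|u|^2<0$. As $X$ is $\CAT(0)$, Reshetnyak's majorization theorem \cite{Res} provides a $1$-Lipschitz map from the filled triangle to $X$ sending each $\bar y_i$ to $y_i$. The image $z$ of $\bar z_t$ satisfies $\Phi(z)<\Phi(y_3)$ for small $t>0$, a contradiction. This proves (b).
\end{proof}

\subsection{Proof of the approximation theorem}

We do not know in advance that a minimal network exists in $X$. We find one in an ultralimit, and return to $X$ by Lemma \ref{lem_stability}.

\begin{proof}[Proof of Theorem \ref{thm_tree}]
Let $k_0$ be the least constant such that $\cE\leqslant k_0\cL$ for all networks in $X$. By Lemma \ref{lem_entropy}, $k_0\leqslant2h^*(X)<1$. Since $\cE>0$ when all the weights are equal, $k_0>0$. Fix $0<k_-<k_0<k_+<1$ and $\eta\in(0,1)$. We claim that $X$ has a carrier $T$ such that
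\begin{equation}\label{eq_claim}
2h(T)\geqslant k_-\qquad\text{and}\qquad(1-\eta)^2(1-k_+)\,\ell_T\leqslant\ell_X\leqslant\ell_T .
\end{equation}
This suffices. Indeed, as $k_\pm\to k_0$ and $\eta\to0$, these carriers stay in a compact set by Theorem \ref{thm_FM}~(ii). A limit $T$ satisfies $k_0\leqslant2h(T)\leqslant2h^*(X)$ and $(1-k_0)\ell_T\leqslant\ell_X\leqslant\ell_T$.

\smallskip
\emph{A minimizing sequence.} Choose a network $\cN_0$ with $\cE(\cN_0)>k_-\cL(\cN_0)$. Choose $\psi$ of class $C^1$ with $k_-\leqslant\psi'\leqslant k_+$, such that $\psi(t)=k_-t$ for $t\leqslant\cL(\cN_0)$ and $\psi'(t)=k_+$ for $t$ large. Then $J=\psi(\cL)-\cE$ satisfies $J(\cN_0)<0$, and $J\geqslant(k_+-k_0)\cL-C$ for some constant $C$. So $J_0:=\inf J$ is finite and negative, and $\cL$ is bounded along a minimizing sequence $(\cN_n)_{n\geqslant1}$.

There are finitely many connected trivalent graphs of genus $g$. After extraction, we may therefore write $\cN_n=(T,f_n,\tau^n)$ with a fixed $F$-tree $T$, provided that we regard $\cN_n$ as a network in an action $X_n$ obtained from $X$ by precomposing with an automorphism of $F$. This changes neither $h^*$ nor $J_0$, and it is enough to prove \eqref{eq_claim} for one of the $X_n$.

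The weights being at least $1$, the lengths $L_e^n$ are bounded, and we may assume that $L_e^n\to L_e$. Let $T_n$ be the tree $T$ with lengths $L_e^n+1/n$. It is a carrier of $X_n$.

The edges with $L_e=0$ form a forest in $T/F$. Otherwise they contain an embedded circle $a$, which is part of a basis $(a,b,\dots)$ of the fundamental group based at one of its vertices. Let $C'$ bound the lengths of the based loop $b$ in all the $T_n/F$. For any $M$, the loops $a^jb$ with $0\leqslant j<M$ freely generate a semigroup, and have length at most $C'+1$ for $n$ large. By Remark \ref{rem_semigroup}, $h^*(X)\geqslant(\log M)/(C'+1)$ for all $M$, which is absurd.

If $L_e>0$, then $\tau_e^n\leqslant\cL(\cN_n)/L_e^n$ is bounded. By the triangle inequalities, applied inductively from the leaves of the forest, the remaining weights are bounded too. So we may assume that $\tau^n\to\tau$.

\smallskip
\emph{The limit network.} Fix a vertex $v_0$ of $T$, and take $f_n(v_0)$ as the base point of $X_n$. Let $X_\omega$ be the ultralimit of the $X_n$ along a non-principal ultrafilter $\omega$. It is a complete $\CAT(-1)$ space (\cite[II.3.10]{BH}). For each vertex $v$, the distances $\rho(f_n(v_0),f_n(v))$ are bounded. Hence $F$ acts on $X_\omega$, and the $f_n$ define an equivariant map $f$ to it. The network $\cN=(T,f,\tau)$ has lengths $L_e$, and $J(\cN)=J_0$.

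Let $\cN'=(T',f',\tau')$ be any network in $X_\omega$. Represent by sequences the values of $f'$ at one vertex of each orbit, and extend equivariantly. This gives networks $(T',f_n',\tau')$ in $X_n$, on which $J$ tends to $J(\cN')$ along $\omega$. Thus $J(\cN')\geqslant J_0$, and $\cN$ is minimal in $X_\omega$. By Proposition \ref{prop_minimal},
\[
\ell_{X_\omega}\geqslant(1-k_+)\,\ell_{\widehat T}.
\]
In particular, $X_\omega$ is undistorted.

\smallskip
\emph{Conclusion.} For each $N$, the action $X_n$ is $N$-close to $X_\omega$ for $\omega$-almost all $n$. By Lemma \ref{lem_stability}, $\ell_{X_n}\geqslant(1-\eta)\ell_{X_\omega}$ for infinitely many $n$. As the collapsed edges form a forest, the number of edges of a cyclically reduced loop in $T/F$ is at most a constant times its length in $\widehat T/F$. Hence $\ell_{\widehat T}\geqslant(1-\eta)\ell_{T_n}$ for $n$ large. This gives the second part of \eqref{eq_claim} for $T_n$ and $X_n$.

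Finally, $J_0<0$ gives $\cE(\cN)>\psi(\cL(\cN))\geqslant k_-\cL(\cN)$. So $\cE(\cN_n)>k_-\sum_e\tau^n_e(L_e^n+1/n)$ for $n$ large, and $2h(T_n)>k_-$ by Lemma \ref{lem_entropy}.
\end{proof}

\begin{cor}\label{cor_formula}
Every action $X$ satisfies $|1/\delta(X)-\Theta(X)|\leqslant2$.
\end{cor}

\begin{proof}
If $h^*(X)\geqslant1/2$, both numbers lie in $[0,2]$ by Lemma \ref{lem_carrier}~(ii). Otherwise, let $T$ be given by Theorem \ref{thm_tree}. By Lemma \ref{lem_undistorted}~(ii) and Lemma \ref{lem_carrier}~(i), both numbers lie between $(1-2h(T))/h(T)=1/h(T)-2$ and $1/h(T)$.
\end{proof}

\section{Variation of the dimension over Berkovich spaces}\label{sect_berk}

We now attach an action to each point of a family of representations, and translate the results of Section \ref{sect_trees}. We refer to \cite[\S\S~1 and 4]{DM} and \cite{PT} for the background on Berkovich spaces.

\subsection{Families of representations}

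Let $A$ be a Banach ring. A point $x\in\Af_A^{n,\an}$ is a multiplicative semi-norm on $A[t_1,\dots,t_n]$ which is bounded on $A$, and the functions $x\mapsto|P|_x$ are continuous for all polynomials $P$. A \emph{family} is a subset $Z\subseteq\Af_A^{n,\an}$ together with $2\times2$ matrices $M_1,\dots,M_g$ over $A[t_1,\dots,t_n]$ whose determinants vanish nowhere on $Z$. The space $\eR_{g,A}$ is a family. So is $\eS_{g,A}$, because its generators are represented by matrices which are polynomial in the Koebe coordinates.

Fix a family $Z$. Using adjugates in place of inverses, each $\g\in F$ gives a polynomial matrix $M_\g$, and each $x\in Z$ gives a morphism $F\to\PGL_2(\Hr(x))$. The function $\eps(x)=\log_2\max(1,|2|_x)$ is continuous, with values in $[0,1]$.

\begin{defi}
If $x$ is non-Archimedean, let $\Hy_x$ be the Berkovich hyperbolic space over $\Hr(x)$, based at the Gauss point. It is a complete real tree (\cite[\S~1.2]{DM}). If $x$ is Archimedean, embed $\Hr(x)$ in $(\C,|\cdot|_\infty^{\eps(x)})$, and let $\Hy_x$ be $\Hy^3$ with its distance multiplied by $\eps(x)$, based at the fixed point of $\mathrm{PU}(2)$. In both cases $\Hy_x$ is an action. We set
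\[
|\g|_x:=|\g|_{\Hy_x},\qquad\ell_x:=\ell_{\Hy_x},\qquad d(x):=\delta(\Hy_x),\qquad\Theta(x):=\Theta(\Hy_x).
\]
\end{defi}

Let $\|M\|_x$ be the largest absolute value of an entry of $M$. The Cartan decomposition gives
\begin{equation}\label{eq_cartan}
0\leqslant|\g|_x-\log\frac{\|M_\g\|_x^2}{|\det M_\g|_x}\leqslant\eps(x)\log4 .
\end{equation}
Here we use that the operator norm of a complex $2\times2$ matrix $M$ is between $\|M\|$ and $2\|M\|$. By the spectral radius formula, $\ell_x(\g)=-\log|y_\g|_x$, in agreement with the introduction.

\begin{lem}\label{lem_dictionary}
Let $x\in Z$.
\begin{enumerate}
\item[(i)] For each $N$, the action $\Hy_y$ is $N$-close to $\Hy_x$ for all $y$ near $x$.
\item[(ii)] The point $x$ is Schottky if and only if $\Hy_x$ is undistorted, and then $d(x)=\Hdim\La_x$.
\item[(iii)] If $x$ is Schottky and non-Archimedean, the minimal invariant subtree $T_x$ of $\Hy_x$ belongs to $\cv$. One has $\ell_x=\ell_{T_x}$ and $d(x)=h(T_x)$.
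\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{eq_cartan}, since the logarithmic term is continuous and $\log4<2$.

The rest is classical. Over $\C$, the Schottky groups are the free convex cocompact groups (\cite{Mas}). Over a non-Archimedean field, they are the groups admitting a Schottky figure (Gerritzen; see \cite[\S~1.3]{DM}), and such a figure makes $|\g|_x$ grow linearly with $l(\g)$ (\cite[\S~1.5]{DM}). Conversely, let $\Hy_x$ be undistorted. The translates of the finite tree spanned by $o$ and its images under the letters form a locally finite tree, on which $F$ acts freely and cocompactly. Its minimal subtree $T_x$ has the properties in (iii). Lift a spanning tree of $T_x/F$ to $T_x$. The midpoints of the $2g$ edges leaving this lift cut off $2g$ disjoint closed disks, which form a Schottky figure for the associated basis.

The equality $d(x)=\Hdim\La_x$ is due to Sullivan \cite{Sul} over $\C$, and is proved in \cite[\S~2.1]{DM} over non-Archimedean fields. Replacing $|\cdot|_\infty$ by $|\cdot|_\infty^\eps$ divides both sides by $\eps$.
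\end{proof}

The graph $T_x/F$ in (iii) is the skeleton of the Mumford curve of $x$.

\subsection{The uniform formula}

\begin{thm}\label{thm_formula}
For every $x\in Z$, one has $|1/d(x)-\Theta(x)|\leqslant2\eps(x)$. If $x$ is Schottky and $2\eps(x)d(x)<1$, there exists $T\in\cv$ such that
\[
\bigl(1-2\eps(x)h(T)\bigr)\,\ell_T\leqslant\ell_x\leqslant\ell_T\qquad\text{and}\qquad 0\leqslant\frac1{h(T)}-\frac1{d(x)}\leqslant2\eps(x).
\]
\end{thm}

\begin{proof}
Multiplying the distance of an action by $\lambda>0$ multiplies $\ell$, $1/\delta$, $1/h^*$ and $\Theta$ by $\lambda$. If $x$ is Archimedean, apply Corollary \ref{cor_formula} and Theorem \ref{thm_tree} to the action on $\Hy^3$, whose critical exponent is $\eps(x)d(x)$, and rescale by $\eps(x)$. The bounds on $1/h(T)$ follow from Lemma \ref{lem_undistorted}~(ii).

If $x$ is non-Archimedean, every rescaling of the tree $\Hy_x$ is $\CAT(-1)$. Hence $\lambda|1/d(x)-\Theta(x)|\leqslant2$ for all $\lambda>0$. For the second assertion, take $T=T_x$.
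\end{proof}

\subsection{Continuity and modulus of continuity}

The continuity of $d$ at Schottky points, in the next statement, is the theorem of Dang and Mehmeti.

\begin{thm}\label{thm_continuity}
The functions $d:Z\to(0,+\infty]$ and $\Theta:Z\to\R_{\geqslant0}$ are continuous at every point which is Schottky or non-Archimedean. At a non-Archimedean point which is not Schottky, $d=+\infty$. The function $\min(d,\frac1{2\eps}):Z\to(0,+\infty]$ is continuous everywhere.
\end{thm}

\begin{proof}
Let $x$ be Schottky. By Lemmas \ref{lem_dictionary} and \ref{lem_stability},
\begin{equation}\label{eq_uniform}
\ell_y/\ell_x\longrightarrow1\quad\text{uniformly on }F\setminus\{1\}\text{ as }y\to x .
\end{equation}
So $\Theta$ is continuous at $x$, and so is $d$ by Lemma \ref{lem_undistorted}~(ii).

Suppose that $x$ is not Schottky, so that $\Hy_x$ is not undistorted. By Theorem \ref{thm_tree} and the rescalings of the previous proof, $h^*(\Hy_x)\geqslant\frac1{2\eps(x)}$, where $1/0=+\infty$. By Lemma \ref{lem_carrier} and Lemma \ref{lem_dictionary}~(i), both $d(x)$ and $\liminf_{y\to x}d(y)$ are at least $\frac1{2\eps(x)}$. Hence $\min(d,\frac1{2\eps})$ is continuous at $x$. If $\eps(x)=0$, this says that $d(y)\to+\infty=d(x)$. By Theorem \ref{thm_formula}, $\Theta(y)\to0=\Theta(x)$.
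\end{proof}

\begin{thm}\label{thm_modulus}
\begin{enumerate}
\item[(i)] Let $x,y\in Z$ and $\lambda>0$. If $\ell_y\leqslant\lambda\ell_x$ on primitive elements, then
\[
\frac1{d(y)}-2\eps(y)\leqslant\lambda\Bigl(\frac1{d(x)}+2\eps(x)\Bigr).
\]
\item[(ii)] Let $x\in Z$ be Schottky and non-Archimedean. Let $W$ be the finite set of non-trivial conjugacy classes which cross each edge of $T_x/F$ at most twice. Set $\lambda_-(y):=\min_W\ell_y/\ell_x$ and $\lambda_+(y):=\max_W\ell_y/\ell_x$. Then
\[
\frac{\lambda_-(y)}{d(x)}-2\eps(y)\leqslant\frac1{d(y)}\leqslant\frac{\lambda_+(y)}{d(x)}+2\eps(y).
\]
The lower bound holds on a neighborhood of $x$, and the upper bound on all of $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
In (i), we have $\Theta(y)\leqslant\lambda\Theta(x)$, and we apply Theorem \ref{thm_formula} twice. In (ii), testing the infimum on $T_x$ gives $\Theta(y)\leqslant\lambda_+(y)/d(x)$, whence the upper bound.

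As $y\to x$, the point $y$ is Schottky by \eqref{eq_uniform}, and $\eps(y)d(y)\to0$. Let $T$ be the tree associated to $y$ by Theorem \ref{thm_formula}. Since $h(T)\leqslant d(y)$, we see from \eqref{eq_uniform} that $T\to T_x$. By Theorem \ref{thm_FM}~(iii), $T$ collapses onto $T_x$ for $y$ near $x$, and then $\cC(T)\subseteq W$. Thus $\lambda_-(y)\ell_x\leqslant\ell_y\leqslant\ell_T$ on $\cC(T)$. Testing the infimum on $T$, we obtain
\[
\frac{\lambda_-(y)}{d(x)}=\lambda_-(y)\,\Theta(x)\leqslant\frac1{h(T)}\leqslant\frac1{d(y)}+2\eps(y).\qedhere
\]
\end{proof}

\section{Degenerations and optimality of the constants}\label{sect_degen}

In this section we work over $(\C,|\cdot|_\infty)$, so that $\eps=1$. The examples are defined over $\R$. By rescaling the absolute value, they give examples over every Archimedean point of the spectrum of $\Z$.

\subsection{Asymptotics along arbitrary sequences}

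The number $\Theta$ does not depend on the choice of a basis, so it is an invariant $\Theta(\Ga)$ of a Schottky group $\Ga$. Theorem \ref{thm_formula} immediately gives:

\begin{cor}
Let $(\Ga_n)_n$ be any sequence of Schottky groups over $\C$, of arbitrary ranks $g_n\geqslant2$, with limit sets $\La_n$. Then $\Hdim\La_n\to0$ if and only if $\Theta(\Ga_n)\to+\infty$. As soon as $\Theta(\Ga_n)>2$,
\[
\frac1{\Theta(\Ga_n)+2}\leqslant\Hdim\La_n\leqslant\frac1{\Theta(\Ga_n)-2}.
\]
\end{cor}

\subsection{Extremal examples}

The constant $2$ is approached when one generator tends to a parabolic transformation while the others diverge. This happens at every value of the dimension below $1/2$, however small.

\begin{thm}\label{thm_optimal}
Let $g\geqslant2$ and $s_0\in(0,1/2)$. There are Fuchsian Schottky groups $\Ga_t$ of rank $g$, with dimensions $d_t$ and length functions $\ell_t$, such that as $t\to+\infty$,
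\[
d_t\to s_0\qquad\text{and}\qquad\frac1{d_t}-\Theta(\Ga_t)\to2 .
\]
Moreover, if $T_t\in\cv$ and $\lambda_t>0$ satisfy $\lambda_t\ell_{T_t}\leqslant\ell_t\leqslant\ell_{T_t}$, then $\limsup\lambda_t\leqslant1-2s_0$.
\end{thm}

\begin{proof}
We give $\R^2$ the supremum norm, and write $[v]:=v_1/v_2$ for $v\neq0$. For $u\in[0,1]$ and $n\neq0$, set $\sigma_n:=\sinh(|n|u)/\sinh u$, which means $|n|$ if $u=0$. Set also $\sigma_0:=1$. Let
\[
a:=\begin{pmatrix}\cosh u&8\\ \frac18\sinh^2u&\cosh u\end{pmatrix},\qquad\text{so that}\qquad
a^n=\begin{pmatrix}\cosh nu&\pm8\sigma_n\\ \pm\frac18\sigma_n\sinh^2u&\cosh nu\end{pmatrix}\quad(n\neq0).
\]
Its translation length is $2u$. For $n\neq0$ we have $\cosh nu\leqslant\sigma_n\cosh u\leqslant2\sigma_n$. So if $[v]\in[-1,1]$, the first coordinate of $a^nv$ has modulus at least $6\sigma_n\|v\|$, and the second at most $3\sigma_n\|v\|$. In particular, $[a^nv]\notin[-1,1]$ and $\|a^nv\|\geqslant\sigma_n\|v\|$.

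Fix $2g-2$ distinct points of $(-1,1)$. Let $b_2,\dots,b_g\in\mathrm{SL}_2(\R)$ have these as fixed points, and have eigenvalues $e^{\pm r/2}$. For $b\in\{b_i^{\pm1}\}$, fix pairwise disjoint closed intervals $I_b\subseteq(-1,1)$, with the attracting point of $b$ in the interior of $I_b$. There exists $c>0$ such that for $r$ large, $[v]\notin I_{b^{-1}}$ implies $[bv]\in I_b$ and $\|bv\|\geqslant ce^{r/2}\|v\|$.

Write a reduced word as $w=a^{n_0}b^{(1)}a^{n_1}\cdots b^{(m)}a^{n_m}$, with $n_j\in\Z$ and $b^{(j)}\in\{b_i^{\pm1}\}$. Applying its factors one after the other to $v_0=(1,1)$, we get
\[
\sqrt2\,e^{\rho(o,wo)/2}\geqslant\|wv_0\|\geqslant(ce^{r/2})^m\prod_{j=0}^m\sigma_{n_j}.
\]
Hence, for $r$ large, the Poincaré series of $(a,b_2,\dots,b_g)$ converges at $s$ as soon as
\begin{equation}\label{eq_pingpong}
2g\,c^{-2s}e^{-sr}\sum_{n\in\Z}\sigma_n^{-2s}<1 .
\end{equation}

Set $R:=1/s_0-2>0$, and let $\Ga_t$ be the group obtained for $u=e^{-t}$ and $r=Rt$. For $s_0<s<1/2$,
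\[
\sum_{n\in\Z}\sigma_n^{-2s}\leqslant1+\frac{2\sinh^{2s}u}{u}\int_0^\infty\frac{d\xi}{\sinh^{2s}\xi}=O(e^{(1-2s)t}).
\]
So the left-hand side of \eqref{eq_pingpong} is $O(e^{(1-s/s_0)t})$, which tends to $0$. Therefore $\limsup d_t\leqslant s_0$. In particular, for $t$ large, $\Ga_t$ is Schottky of rank $g$, by Theorem \ref{thm_tree} and Lemma \ref{lem_dictionary}.

There is a constant $C$ such that $\rho(o,ao)\leqslant C$ and $\rho(o,b_io)\leqslant Rt+C$ for all large $t$. Let $T/F$ be the rose in which the petal $a$ has length $2u$ and the petals $b_i$ have length $Rt+2C$. Its candidates are the letters and the products of two letters coming from distinct petals. Hence $\ell_t\leqslant\ell_T$ on $\cC(T)$, and $\Theta(\Ga_t)\leqslant1/h(T)$. The loops $a^jb_2$ with $0\leqslant j\leqslant e^t$ have length at most $Rt+2C+2$. By Remark \ref{rem_semigroup}, $h(T)\geqslant t/(Rt+2C+2)$.

We have shown that $\limsup\Theta(\Ga_t)\leqslant R$ and $\liminf1/d_t\geqslant R+2$. Since $1/d_t\leqslant\Theta(\Ga_t)+2$, it follows that $\Theta(\Ga_t)\to R$ and $1/d_t\to R+2$.

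Finally, if $\lambda_t\ell_{T_t}\leqslant\ell_t\leqslant\ell_{T_t}$, then $\Theta(\Ga_t)\geqslant\lambda_t/h(T_t)\geqslant\lambda_t/d_t$. Thus $\lambda_t\leqslant d_t\,\Theta(\Ga_t)$, which tends to $s_0R=1-2s_0$.
\end{proof}

\begin{ex}\label{ex_truncation}
For any $s'>1/2$, the function $\min(d,s'/\eps)$ is discontinuous on $\eR_{g,\C}$. Indeed, take $u=0$ in the construction above, and $1/2<s<s'$. Then \eqref{eq_pingpong} holds for $r$ large, so $d\leqslant s$ at this point. But $a$ is now parabolic, hence a limit of transformations of finite order. This gives nearby points where the morphism has infinite kernel, so that $d=+\infty$.
\end{ex}

\begin{ex}\label{ex_other}
The opposite inequality $\Theta-1/d\leqslant2$ is also optimal on $\eR_{2,\C}$. Let
\[
a:=\begin{pmatrix}\cosh u&\sinh u\\ \sinh u&\cosh u\end{pmatrix},\qquad b:=\begin{pmatrix}e^{r/2}&0\\0&e^{-r/2}\end{pmatrix},\qquad\text{with }\sqrt2\,\sinh u\,\sinh(r/2)=1,
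\]
and let $r\to+\infty$, so that $u\sim\sqrt2\,e^{-r/2}$. The commutator has trace $2-4\sinh^2u\,\sinh^2(r/2)=0$. It therefore has order $2$ in $\PGL_2(\C)$, and $1/d=0$.

Let $T/F$ be the rose with petals $a,b$ of lengths $2u$ and $r-\log4$. We claim that the length function $\ell$ of $(a,b)$ satisfies $\ell\geqslant\ell_T$ on primitive elements. A cyclically reduced primitive word in rank $2$ never contains both a letter and its inverse (\cite{CMZ}). Conjugation by $\mathrm{diag}(1,-1)$ sends $(a,b)$ to $(a^{-1},b)$, and $\ell$ is invariant under inversion. So it suffices to consider $a$, for which the claim is clear, and the words $\prod_{j=1}^ma^{n_j}b$ with $n_j\geqslant0$. The spectral radius of such a non-negative matrix is at least its upper left entry, which is at least $\prod_j\frac12e^{n_ju+r/2}$. The claim follows, and hence $\Theta\geqslant\Theta(T)=1/h(T)$.

The Poincaré series of $T$ converges at $s>0$ if $2\cdot4^se^{-sr}\sum_{n\in\Z}e^{-2su|n|}<1$, and this quantity is $O(e^{(1/2-s)r})$. So $\limsup h(T)\leqslant1/2$, and $\Theta-1/d\to2$.
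\end{ex}

\begin{rem}
The points of Example \ref{ex_other} are not Schottky. On $\eS_g$, the constant $2$ is optimal for $1/d-\Theta$, and hence for $|1/d-\Theta|$. We do not know the best constant for $\Theta-1/d$ there.
\end{rem}

\end{document}
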